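\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\tens}[1]{\mathsf{#1}}
\newcommand{\nab}{\bm{\nabla}}
\newcommand{\rA}{\vec{r}_\mathrm{A}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\che}{\chi_\mathrm{e}}
\newcommand{\chm}{\chi_\mathrm{m}}

\begin{document}

\title{Casimir-Polder potential walls and wells near\\
magnetodielectric bodies of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The competition between electric attraction and magnetic repulsion in
the Casimir-Polder potential of an isotropic ground-state atom is
studied for bodies of arbitrary shape, composition, and dispersion. At
each imaginary frequency, the largest contribution to the potential
that is compatible with a given ratio of magnetic to electric
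susceptibility is found in closed form, the supremum being approached
by a spherical cavity. This yields an upper bound on the height of any
potential wall, together with a distance-dependent condition on the
susceptibilities which excludes walls and cannot be relaxed by any
constant factor. In particular, the potential is nowhere positive if
the permeability does not exceed the permittivity at imaginary
frequencies. Under the same condition the potential is shown to be
superharmonic, so that no well can form either. For atoms, the Casimir
analogue of Earnshaw's theorem is thereby extended to bodies whose
permittivity and permeability are both larger than unity. The results
follow from a matrix-weighted Poynting theorem and hold to all orders
in the susceptibilities.
\end{abstract}


\section{Introduction}
\label{sec1}

A neutral atom in its ground state is drawn towards an ordinary
surface by the vacuum fluctuations of the electromagnetic field
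\cite{Casimir48}. This Casimir-Polder (CP) force governs the quantum
reflection of slow atoms \cite{Shimizu01}, and it limits how closely a
trapped atomic cloud can approach a chip \cite{Lin04}. It is therefore
of interest to know when the associated van der Waals (vdW) potential
can form a wall, i.e., rise above its value far from all bodies, or a
well in which the atom could be held.

Magnetic matter offers such a possibility, since electrically and
magnetically polarizable objects repel each other
\cite{Feinberg70,Boyer74}. A real magnet is also a dielectric,
however, so that two opposing tendencies are always present
\cite{Kenneth02}. Buhmann, Ho Trung Dung, Kampf, and Welsch
\cite{Buhmann05} expressed the vdW potential near arbitrary
magnetodielectric bodies in terms of the Green tensor and worked out
this competition for planar systems (see also
Ref.~\cite{Buhmann05b}). They found a wall in front of a sufficiently
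magnetic plate and a well between two such plates. According to their
formulas, long-distance repulsion sets in when the ratio of the static
magnetic and electric susceptibilities exceeds $23/7$ for a weakly
responding plate, $5.11$ for a strongly responding thick plate, and
$7/3$ for a strongly responding thin one. The threshold thus depends
on the geometry. Further shapes, such as a small sphere
\cite{Sambale10}, have been treated by explicit calculation.

Results valid for all geometries have been obtained when the
scattering operator of the bodies has a definite sign
\cite{Kenneth06}. Rahi, Kardar, and Emig \cite{Rahi10} showed in this
way that objects in vacuum whose permittivity and permeability obey
$\varepsilon>1$ and $\mu\le1$ at imaginary frequencies cannot be
levitated stably. For nonmagnetic bodies, Venkataram \emph{et al.}
\cite{Venkataram20} derived shape-independent bounds on the CP force
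and noted that the potential is always negative, although the force
may be locally repulsive \cite{Levin10,Kilianski24}. As pointed out in
Ref.~\cite{Rahi10}, the sign is not determined a priori when
$\varepsilon>1$ and $\mu>1$. This is just the case of genuinely
magnetodielectric matter, and three questions appear to have remained
open for it. First, can a suitable shape turn a weakly magnetic
material into a potential wall? Second, how high can a wall be made
from given materials? Third, can such materials produce a well?

In this paper we address these questions for an isotropic atom. After
collecting the required properties of the Green tensor
(Sec.~\ref{sec2}), we derive a weighted Poynting theorem which
compares an arbitrary arrangement of bodies with a spherical cavity
(Sec.~\ref{sec3}). It is used in Sec.~\ref{sec4} to find the sharp
bound on the height of a wall (Sec.~\ref{sec4.1}), the condition that
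excludes walls (Sec.~\ref{sec4.2}), and an Earnshaw theorem for
$\mu\le\varepsilon$ (Sec.~\ref{sec4.3}), followed by some examples
(Sec.~\ref{sec4.4}). A summary is given in Sec.~\ref{sec5}.


\section{Van der Waals potential and multipole fields}
\label{sec2}

Consider an isotropic ground-state atom at a position $\rA$ in a
vacuum region. In lowest order of the atom-field coupling its vdW
potential is \cite{Buhmann05}
\begin{equation}
\label{eqU}
U(\rA)=\frac{\hbar\mu_0}{2\pi}\int_0^\infty\dd u\,u^2\alpha(iu)\,
 \Tr\tens{G}^{(1)}(\rA,\rA,iu).
\end{equation}
Here the polarizability obeys $0<\alpha(iu)\le\alpha(0)$, and
$\tens{G}^{(1)}$ is the difference between the Green tensor, defined by
\begin{equation}
\label{eqG}
\Bigl[\nab\times\mu^{-1}(\vec{r},iu)\nab\times
 +\frac{u^2}{c^2}\,\varepsilon(\vec{r},iu)\Bigr]
 \tens{G}(\vec{r},\vec{r}',iu)=\bm{\delta}(\vec{r}-\vec{r}'),
\end{equation}
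and its free-space counterpart. No position-independent terms are
dropped, so $U$ vanishes far from all bodies.

At each $u>0$, the functions $\varepsilon$ and $\mu$ are real. We
assume that they are bounded, that $\mu$ has a positive lower bound,
and that $\che\equiv\varepsilon-1\ge0$, as holds for passive media.
The susceptibility $\chm\equiv\mu-1$ may have either sign. The spatial
dependence is otherwise arbitrary, and the bodies may extend to
infinity. Both $\varepsilon$ and $\mu$ may also be symmetric tensors,
in which case inequalities refer to their quadratic forms. We denote
by $R$ the radius of an empty ball centered at the atom.

\subsection{Monotonicity and duality}
\label{sec2.1}

For fixed $u$ let us introduce $\vec{x}=u(\vec{r}-\rA)/c$,
$x=|\vec{x}|$, and $\vec{n}=\vec{x}/x$, and write
$\tens{G}=(u/c)\,\tens{g}$. Unless indicated otherwise, $\nab$ now
refers to $\vec{x}$. The field $\vec{E}=\tens{g}\vec{j}$ of a real
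source $\vec{j}$ and the associated field $\vec{H}$ are real and obey
\begin{equation}
\label{eqMax}
\nab\times\vec{E}=\mu\vec{H},\qquad
\nab\times\vec{H}=-\varepsilon\vec{E}+\vec{j}.
\end{equation}
They are square integrable away from the source. With
$\langle\vec{a},\vec{b}\rangle=\int\dd^3x\,\vec{a}\cdot\vec{b}$, we
have for a smooth source inside the empty ball
\begin{equation}
\label{eqVar}
\langle\vec{j},\tens{g}\vec{j}\rangle=\max_{\vec{E}}\bigl[
 2\langle\vec{j},\vec{E}\rangle
 -\langle\nab\times\vec{E},\mu^{-1}\nab\times\vec{E}\rangle
 -\langle\vec{E},\varepsilon\vec{E}\rangle\bigr].
\end{equation}
Hence $\langle\vec{j},\tens{g}^{(1)}\vec{j}\rangle$ \emph{cannot
decrease when $\mu$ is raised}. This is the monotonicity that
underlies the sign arguments of Refs.~\cite{Kenneth06,Rahi10}.

We shall also need a duality relation (cf.\ Ref.~\cite{Buhmann09}).
Let $(\vec{E},\vec{H})$ be the field of $\vec{j}$ in the medium with
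$\varepsilon$ and $\mu$ interchanged, whose Green tensor we call
$\tilde{\tens{g}}$. Substitution in Eq.~(\ref{eqMax}) shows that
$(\vec{H},\vec{j}-\vec{E})$ is the field of $\nab\times\vec{j}$ in the
original medium. Integrating by parts and subtracting the free-space
terms, we obtain
\begin{equation}
\label{eqDual}
\langle\nab\times\vec{j},\tens{g}^{(1)}\nab\times\vec{j}\rangle
 =-\langle\vec{j},\tilde{\tens{g}}^{(1)}\vec{j}\rangle.
\end{equation}
Since $\tens{g}^{(1)}$ is smooth in both arguments within the empty
ball, the monotonicity and Eq.~(\ref{eqDual}) extend to point
multipoles.

\subsection{Dipole and quadrupole fields}
\label{sec2.2}

The potential itself is determined by dipoles ($l=1$), while its
curvature also involves quadrupoles ($l=2$). To treat both cases
together, we define $2l+1$ sources $\vec{j}_a$ and real orthonormal
spherical harmonics $Y_a$ by
\begin{equation}
\label{eqSrc}
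\begin{aligned}
l=1:&\quad \vec{j}_a=\vec{e}_a\delta(\vec{x}),&
 Y_a&=\sqrt{3/(4\pi)}\;n_a,\\
l=2:&\quad \vec{j}_a=-\tens{t}_a\cdot\nab\delta(\vec{x}),&
 Y_a&=\sqrt{15/(8\pi)}\;\vec{n}\cdot\tens{t}_a\cdot\vec{n},
\end{aligned}
\end{equation}
where the $\tens{t}_a$ form an orthonormal basis of the real symmetric
traceless matrices. The quantities of interest are
\begin{equation}
\label{eqT}
T_l=\sum_a\langle\vec{j}_a,\tens{g}^{(1)}\vec{j}_a\rangle,
\qquad \Tr\tens{G}^{(1)}(\rA,\rA,iu)=\frac{u}{c}\,T_1 .
\end{equation}

Let $\nu=l(l+1)$ and $\vec{v}_a=x\nab Y_a$. Whenever
$f''=(1+\nu/x^2)f$, the fields
\begin{equation}
\label{eqTM}
\vec{E}_a[f]=\frac{\nu f}{x^2}\,Y_a\vec{n}+\frac{f'}{x}\,\vec{v}_a,
\qquad
\vec{H}_a[f]=\frac{f}{x}\,\vec{n}\times\vec{v}_a
\end{equation}
solve the source-free vacuum equations for $x>0$. The decaying and the
regular radial functions are
\begin{equation}
\label{eqRad}
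\begin{aligned}
k_1&=e^{-x}\Bigl(1+\frac1x\Bigr),&
p_1&=\cosh x-\frac{\sinh x}{x},\\
k_2&=e^{-x}\Bigl(1+\frac3x+\frac3{x^2}\Bigr),&
p_2&=\Bigl(1+\frac3{x^2}\Bigr)\sinh x-\frac3x\cosh x ,
\end{aligned}
\end{equation}
for which $k_l,\,-k_l',\,p_l,\,p_l'>0$ and $k_lp_l'-k_l'p_l=1$. The
free-space magnetic field of $\vec{j}_a$ is the curl of its
convolution with $e^{-x}/(4\pi x)$. Evaluating it shows that the
free-space field is $-c_l(\vec{E}_a[k_l],\vec{H}_a[k_l])$, with
$c_1=(12\pi)^{-1/2}$ and $c_2=(120\pi)^{-1/2}$. From
$p_1\simeq x^2/3$ and $p_2\simeq x^3/15$ one finds
$\langle\vec{j}_a,\vec{E}_b[p_l]\rangle=\nu c_l\delta_{ab}$.

Now suppose that the sources are at the center of a spherical cavity
of radius $x$ and surface impedance $Z>0$. Their field is then
\begin{equation}
\label{eqRef}
(\vec{E}^\mathrm{c}_a,\vec{H}^\mathrm{c}_a)
 =-c_l(\vec{E}_a[f],\vec{H}_a[f]),\qquad f=k_l-A_lp_l,
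\end{equation}
with $f'=-Zf$ at the surface, so that
\begin{equation}
\label{eqA}
A_l(x,Z)=\frac{Zk_l(x)+k_l'(x)}{Zp_l(x)+p_l'(x)}\,.
\end{equation}
For this cavity $T_l=N_lA_l$, where $N_l=(2l+1)\nu c_l^2$, i.e.,
$N_1=1/(2\pi)$ and $N_2=1/(4\pi)$. The Wronskian relation gives
\begin{equation}
\label{eqdA}
\frac{\partial A_l}{\partial Z}=\frac{1}{(Zp_l+p_l')^2}\,,\qquad
\frac{\partial A_l}{\partial x}=\frac{1+\nu/x^2-Z^2}{(Zp_l+p_l')^2}\,,
\end{equation}
and in particular
\begin{equation}
\label{eqAb}
k_l'/p_l'<A_l(x,Z)<k_l/p_l .
\end{equation}
Note that $A_l$ has the sign of $Z-y_l(x)$, where $y_l=-k_l'/k_l$ is
the impedance of the decaying wave. For the dipole,
\begin{equation}
\label{eqy}
y(x)\equiv y_1(x)=1+\frac{1}{x(1+x)}\,.
\end{equation}


\section{Weighted Poynting theorem}
\label{sec3}

In Poynting's theorem at imaginary frequencies, electric and magnetic
matter contribute with the same sign, whereas they contribute to $T_l$
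with opposite signs. We shall bridge this difference by a flux that
mixes the fields of the $2l+1$ sources. Local conservation laws with
matrix weights, including ones that correlate several sources, have
been used to compute bounds in photonics \cite{Kuang20,Molesky22}, and
the idea is akin to the translation method for composites
\cite{Milton02}. What is specific to the present problem is a
closed-form weight for which the resulting bound is sharp.

\subsection{Balance equation}
\label{sec3.1}

Let $(\vec{E}_a,\vec{H}_a)$ be the exact field of $\vec{j}_a$ in the
presence of the bodies, and form the Riemann-Silberstein combinations
\begin{equation}
\vec{F}_a=\vec{E}_a+i\vec{H}_a,\qquad
\vec{P}_a=\che\vec{E}_a+i\chm\vec{H}_a .
\end{equation}
Away from the source, Eq.~(\ref{eqMax}) reads
$\nab\times\vec{F}_a=-i(\vec{F}_a+\vec{P}_a)$. For a Hermitian matrix
$\Lambda(\vec{x})$ acting on the source index, we define the real
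vector
\begin{equation}
\label{eqS}
\vec{S}[F]=\frac{1}{2i}\sum_{a,b}\Lambda_{ab}\,
 \vec{F}_a^\ast\times\vec{F}_b .
\end{equation}
Using $\nab\cdot(\vec{a}\times\vec{b})
=\vec{b}\cdot\nab\times\vec{a}-\vec{a}\cdot\nab\times\vec{b}$, we find
\begin{equation}
\label{eqBal}
\nab\cdot\vec{S}[F]=W_\mathrm{vac}[F]+W_\mathrm{mat}[F],
\end{equation}
where
\begin{equation}
\label{eqW}
W_\mathrm{vac}[F]=F^\dagger\Bigl(\Lambda
 +\frac12\sum_{k=1}^3(\partial_k\Lambda)\,\Sigma_k\Bigr)F,\qquad
W_\mathrm{mat}[F]=\mathrm{Re}\sum_{a,b}\Lambda_{ab}\,
 \vec{F}_a^\ast\cdot\vec{P}_b .
\end{equation}
Here $F$ collects all components $F_{ai}$, and the spin matrices
$(\Sigma_k)_{ij}=-i\epsilon_{kij}$ act on the vector index. As the
curls of the fields are square integrable, Eq.~(\ref{eqBal}) holds in
the sense of distributions, and interfaces give no additional terms.

\subsection{Choice of the weight}
\label{sec3.2}

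Under a rotation $\mathcal{R}$ through an angle $\varphi$ about an
axis $\vec{e}$, the harmonics transform as
$Y_a(\mathcal{R}\vec{n})=\sum_b(e^{-i\varphi\vec{e}\cdot\vec{L}})_{ab}
Y_b(\vec{n})$. This defines spin-$l$ matrices $L_k$, which are
Hermitian and purely imaginary. We choose
\begin{equation}
\label{eqLam}
\Lambda(\vec{x})=\exp[-\theta(x)\,\vec{n}\cdot\vec{L}],\qquad
\theta(x)=\ln\frac{Z(x)+1}{Z(x)-1}\,.
\end{equation}
The profile $Z(x)$ is continuous and depends on a parameter $\zeta>1$:
\begin{equation}
\label{eqZ}
Z=\zeta\quad\text{for }x\ge x_\zeta\equiv\sqrt{\frac{\nu}{\zeta^2-1}}\,,
\qquad
Z'=Z^2-1-\frac{\nu}{x^2}\quad\text{for }0<x<x_\zeta .
\end{equation}
It is shown in Appendix~\ref{appA} that this profile exists and obeys
$Z\ge\zeta$, that $\Lambda$ is continuous and bounded with bounded
gradient, and that
\begin{equation}
\label{eqVac}
W_\mathrm{vac}[F]\ge0\qquad\text{for every }F .
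\end{equation}

Turning to the matter term, let us suppose that $\chm=\sigma\che$
with a positive scalar $\sigma(\vec{x})$. We write $\Lambda=C+iK$,
where $C=\cosh(\theta\,\vec{n}\cdot\vec{L})$ is real, symmetric, and
positive, and $K$ is real and antisymmetric. In a frame in which
$\che$ is diagonal, $W_\mathrm{mat}$ is a sum of three terms, each
being an eigenvalue of $\che$ times
\begin{equation}
\label{eqMat}
e^\top Ce+\sigma\,h^\top Ch-(1+\sigma)\,e^\top Kh .
\end{equation}
The real vectors $e$ and $h$ consist of the respective Cartesian
components of the $\vec{E}_a$ and $\vec{H}_a$. Since
$iC^{-1/2}KC^{-1/2}=-\tanh(\theta\,\vec{n}\cdot\vec{L})$, we have
$|e^\top Kh|\le\tanh(l\theta)\,(e^\top Ce)^{1/2}(h^\top Ch)^{1/2}$.
Thus the expression (\ref{eqMat}) is nonnegative provided that
$(1+\sigma)\tanh(l\theta)\le2\sqrt{\sigma}$. Noting that
$\tanh\theta=2Z/(1+Z^2)$, we conclude that
\begin{equation}
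\label{eqMatPos}
W_\mathrm{mat}[F]\ge0\qquad\text{if}\qquad
\begin{cases}
\chm=Z^2(x)\,\che & (l=1),\\
\chm=\che & (l=2).
\end{cases}
\end{equation}

Finally, $\Lambda$ has a simple effect on the cavity field
(\ref{eqRef}). The array $v_{ai}$ at the point $\vec{n}$ is invariant
under a simultaneous rotation of both indices about $\vec{n}$, so that
$(\vec{n}\cdot\vec{L})\,v=-(\vec{n}\cdot\bm{\Sigma})\,v$. Because
$(\vec{n}\cdot\bm{\Sigma})\,\vec{v}=i\vec{n}\times\vec{v}$, the
combinations $\vec{v}^\pm_a=\vec{v}_a\pm i\vec{n}\times\vec{v}_a$ obey
$\Lambda v^\pm=e^{\pm\theta}v^\pm$. Let the cavity have radius $x_0$
and impedance $Z=Z(x_0)$. On its surface, the tangential part of
$\vec{F}^\mathrm{c}_a=\vec{E}^\mathrm{c}_a+i\vec{H}^\mathrm{c}_a$ is a
real multiple of $(Z-1)\vec{v}^+_a+(Z+1)\vec{v}^-_a$, the factor being
independent of $a$. With $e^\theta=(Z+1)/(Z-1)$ it follows that
\begin{equation}
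\label{eqConj}
\sum_b\Lambda_{ab}\vec{F}^\mathrm{c}_b=\vec{F}^{\mathrm{c}\,\ast}_a
\qquad\text{for the tangential components at }x=x_0 .
\end{equation}

\subsection{Comparison with a spherical cavity}
\label{sec3.3}

Let $x_0=uR/c$. We may assume that the sphere $x=x_0$ does not touch
the bodies, the limiting case following by continuity. Inside this
sphere we write the exact field as
$\vec{F}_a=\vec{F}^\mathrm{c}_a+\vec{F}^\mathrm{d}_a$. The singular
parts cancel in the difference
$\vec{F}^\mathrm{d}_a=\vec{E}^\mathrm{d}_a+i\vec{H}^\mathrm{d}_a$,
which is therefore a regular solution of the vacuum equations, with
\begin{equation}
\label{eqEd}
\vec{E}^\mathrm{d}_a=\tens{g}^{(1)}\vec{j}_a
 -c_lA_l[x_0,Z(x_0)]\,\vec{E}_a[p_l].
\end{equation}
By Eq.~(\ref{eqConj}), $\vec{n}\cdot\vec{S}[F^\mathrm{c}]$ vanishes on
the sphere, and the mixed terms combine to give
\begin{equation}
\vec{n}\cdot\bigl(\vec{S}[F]-\vec{S}[F^\mathrm{d}]\bigr)
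 =\sum_a\vec{n}\cdot\mathrm{Im}
 \bigl(\vec{F}^\mathrm{c}_a\times\vec{F}^\mathrm{d}_a\bigr)
 =\sum_a\vec{n}\cdot\bigl(\vec{E}^\mathrm{c}_a\times\vec{H}^\mathrm{d}_a
 -\vec{E}^\mathrm{d}_a\times\vec{H}^\mathrm{c}_a\bigr).
\end{equation}
According to Eq.~(\ref{eqMax}), the vector in the last bracket has
divergence $\vec{j}_a\cdot\vec{E}^\mathrm{d}_a$. Integration over the
sphere and use of Eq.~(\ref{eqEd}) thus yield
\begin{equation}
\oint_{x=x_0}\dd\vec{a}\cdot
 \bigl(\vec{S}[F]-\vec{S}[F^\mathrm{d}]\bigr)
 =T_l-N_lA_l[x_0,Z(x_0)].
\end{equation}
We now apply Eq.~(\ref{eqBal}) to $F$ outside the sphere and to
$F^\mathrm{d}$ inside it. There is no contribution from infinity,
since $\vec{S}[F]$ and its divergence are integrable there. The result
is the exact identity
\begin{equation}
\label{eqId}
T_l=N_lA_l[x_0,Z(x_0)]
 -\int_{x>x_0}\!\dd^3x\,\bigl(W_\mathrm{vac}[F]+W_\mathrm{mat}[F]\bigr)
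 -\int_{x<x_0}\!\dd^3x\,W_\mathrm{vac}[F^\mathrm{d}].
\end{equation}
Equations (\ref{eqdA}) and (\ref{eqZ}) show that $A_l[x,Z(x)]$ is
constant for $x\le x_\zeta$. Combining this with Eqs.~(\ref{eqVac})
and (\ref{eqMatPos}), we arrive at
\begin{equation}
\label{eqMaster}
T_l\le N_lA_l(\max\{x_0,x_\zeta\},\zeta)
\end{equation}
for all bodies of the kind specified in Eq.~(\ref{eqMatPos}).


\section{Potential walls and wells}
\label{sec4}

\subsection{Maximal height of a wall}
\label{sec4.1}

Let $l=1$, so that $x_\zeta=\sqrt{2/(\zeta^2-1)}$. The function $y$ of
Eq.~(\ref{eqy}) is decreasing, solves the differential equation in
Eq.~(\ref{eqZ}), and satisfies
\begin{equation}
x^2(y^2-1)=\frac{1+2x+2x^2}{(1+x)^2}<2 .
\end{equation}
Hence $y(x_\zeta)<\zeta$. Since two solutions of that equation cannot
cross, we have $Z(x)\ge\max\{\zeta,y(x)\}$ for all $x$.

Suppose now that at the frequency $iu$ the bodies obey
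\begin{equation}
\label{eqHyp}
\chm(\vec{r},iu)\le
 \max\bigl\{\zeta^2,\;y^2(u|\vec{r}-\rA|/c)\bigr\}\,\che(\vec{r},iu)
\qquad\text{for all }\vec{r}.
\end{equation}
Raising $\chm$ to $Z^2\che$ does not decrease $T_1$
(Sec.~\ref{sec2.1}), and afterwards Eq.~(\ref{eqMaster}) applies.
Therefore \emph{every arrangement of bodies satisfying
Eq.~(\ref{eqHyp}) obeys}
\begin{equation}
\label{eqBound}
\Tr\tens{G}^{(1)}(\rA,\rA,iu)\le\frac{u}{2\pi c}\,
 B\Bigl(\frac{uR}{c},\zeta\Bigr),\qquad
B(x,\zeta)=A_1(\max\{x,x_\zeta\},\zeta),
\end{equation}
where explicitly
\begin{equation}
A_1(x,\zeta)=\frac{e^{-x}\,[(\zeta-1)(x^2+x)-1]}
 {(\zeta x^2-x)\cosh x+(x^2-\zeta x+1)\sinh x}\,.
\end{equation}
By Eq.~(\ref{eqdA}), $B(x,\zeta)$ is the maximum of $A_1(x',\zeta)$
over $x'\ge x$; it does not increase with $x$, and it increases with
$\zeta$. Equation (\ref{eqAb}) gives
$0<B\le k_1(x_\zeta)/p_1(x_\zeta)$ for $x\le x_\zeta$, so that $B\to0$
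as $\zeta\to1$. Since Eq.~(\ref{eqHyp}) for $\zeta=1$ implies the same
condition for every $\zeta>1$, Eq.~(\ref{eqBound}) remains valid for
$\zeta=1$, with $B(x,1)=0$.

The bound is sharp for all $u$, $R$, and $\zeta$. For $\zeta>1$ it is
approached by a spherical cavity of radius $\max\{R,cx_\zeta/u\}$ in a
homogeneous medium with $\chm=\zeta^2\che$ and $\che\to\infty$
(Appendix~\ref{appB}). At a given frequency, no structuring of the
bodies can thus outperform this cavity. Note that nothing is gained by
bringing matter closer than $cx_\zeta/u$, so the bound stays finite as
$R\to0$. Its limiting forms are
\begin{equation}
\label{eqAsy}
B(0,\zeta)\simeq\frac{e^{-2x_\zeta}}{x_\zeta^3}\quad(\zeta\to1),\qquad
B(0,\zeta)\simeq\frac34\bigl(3-2\sqrt2\bigr)\zeta^3
 \quad(\zeta\to\infty).
\end{equation}

If Eq.~(\ref{eqHyp}) holds at each frequency with $\zeta=\zeta(u)\ge1$,
in particular if $\chm\le\zeta^2(u)\che$ throughout the bodies, then
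substitution in Eq.~(\ref{eqU}) leads to
\begin{equation}
\label{eqHeight}
U(\rA)\le\frac{\hbar}{4\pi^2\varepsilon_0c^3}
 \int_0^\infty\dd u\,u^3\alpha(iu)\,B\Bigl(\frac{uR}{c},\zeta(u)\Bigr).
\end{equation}
The optimal radius depends on $u$ in general, so this integrated bound
need not be approached for every function $\zeta(u)$. It is approached,
with causal media of Drude-Lorentz type, for
$\zeta^2(u)=1+2c^2/(uR)^2$ (Appendix~\ref{appB}). Its prefactor can
therefore not be reduced.

\subsection{Absence of walls}
\label{sec4.2}

Setting $\zeta=1$, we obtain the following criterion. \emph{If}
\begin{equation}
\label{eqCrit}
\chm(\vec{r},iu)\le\Bigl[1+\frac{1}{x(1+x)}\Bigr]^2\che(\vec{r},iu),
\qquad x=\frac{u|\vec{r}-\rA|}{c}\,,
\end{equation}
\emph{holds for all $\vec{r}$ and $u$, then $U(\rA)\le0$}, and the same
is true of each frequency contribution in Eq.~(\ref{eqU}). In
particular, the condition
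\begin{equation}
\label{eqMuEps}
\mu(\vec{r},iu)\le\varepsilon(\vec{r},iu)
\qquad\text{for all }\vec{r}\text{ and }u
\end{equation}
implies $U\le0$ throughout the vacuum region, whatever the shapes of
the bodies and however large $\mu$ may be.

Equation (\ref{eqCrit}) has a simple meaning. The square bracket is
the ratio of the transverse electric and magnetic fields of a dipole.
For weakly responding matter polarizable only at right angles to
$\vec{r}-\rA$, Eq.~(\ref{eqCrit}) says that the electric attraction of
each volume element outweighs its magnetic repulsion. The identity
(\ref{eqId}) shows that multiple scattering, of any order and in any
geometry, cannot reverse this balance.

The criterion is optimal for the potential itself, and not only for
its individual frequency contributions. If the right-hand side of
Eq.~(\ref{eqCrit}) is multiplied by any constant larger than unity,
there is a spherical shell of a passive, causal, isotropic medium
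which satisfies the relaxed condition and has $U>0$ at its center
(Appendix~\ref{appB}).

\subsection{Absence of wells}
\label{sec4.3}

A potential that is nowhere positive could still have a local minimum,
so let us examine its Laplacian. In the vacuum region $\tens{g}^{(1)}$
is divergence-free and satisfies
$\nabla^2\tens{g}^{(1)}=\tens{g}^{(1)}$ in each argument. At
$\vec{x}=0$ we hence have
\begin{equation}
\label{eqLap}
\tfrac12\nabla^2\bigl[\Tr\tens{g}^{(1)}(\vec{x},\vec{x})\bigr]
 =T_1+\mathcal{D},\qquad
\mathcal{D}=\sum_{i,k}\partial_k\partial_k'\,g^{(1)}_{ii}
 (\vec{x},\vec{x}')\Big|_{\vec{x}=\vec{x}'=0}.
\end{equation}
The quantity $\mathcal{D}$ is the sum of
$\langle\vec{j},\tens{g}^{(1)}\vec{j}\rangle$ over the nine sources
$\vec{j}=-\tens{t}\cdot\nab\delta$, where $\tens{t}$ runs through any
orthonormal basis of real $3\times3$ matrices. The five symmetric
traceless matrices contribute $T_2$. The multiple of the unit matrix
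contributes nothing, because $\tens{g}^{(1)}$ is divergence-free. The
three antisymmetric matrices correspond to the sources
$\nab\times(\vec{e}_a\delta)/\sqrt2$, to which Eq.~(\ref{eqDual})
applies. Thus
\begin{equation}
\label{eqD}
\mathcal{D}=T_2-\tfrac12\tilde{T}_1,
\end{equation}
where $\tilde{T}_1$ refers to the medium with $\varepsilon$ and $\mu$
interchanged.

Now assume Eq.~(\ref{eqMuEps}). The combination $T_1+2\mathcal{D}$ is
a sum of quadratic forms of $\tens{g}^{(1)}$ with positive
coefficients, so it does not decrease when $\mu$ is raised to
$\varepsilon$. After this change $\tilde{T}_1=T_1$, and hence
$T_1+2\mathcal{D}=2T_2$. Moreover, Eq.~(\ref{eqMaster}) then holds for
$l=2$ and every $\zeta>1$. Letting $\zeta\to1$ and using
Eq.~(\ref{eqAb}), we find
$T_2\le N_2k_2(x_\zeta)/p_2(x_\zeta)\to0$. Consequently
$T_1+2\mathcal{D}\le0$ for the original bodies. Together with
Eq.~(\ref{eqLap}) and $T_1\le0$ this gives, in the original units,
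\begin{equation}
\label{eqSuper}
\nabla_\mathrm{A}^2\,\Tr\tens{G}^{(1)}(\rA,\rA,iu)
 \le\frac{u^2}{c^2}\,\Tr\tens{G}^{(1)}(\rA,\rA,iu)\le0 .
\end{equation}
The integrand of Eq.~(\ref{eqU}) is thus nonpositive and at least as
large as its mean over any sphere about $\rA$ that encloses no matter.
Integration over $u$ preserves both properties. \emph{For all bodies
obeying Eq.~(\ref{eqMuEps}) we therefore have}
\begin{equation}
\label{eqEarn}
U(\rA)\le0,\qquad\nabla_\mathrm{A}^2U(\rA)\le0 ,
\end{equation}
\emph{and the potential has no strict local minimum in the vacuum
region.} For an isotropic atom, this replaces the condition $\mu\le1$
of Ref.~\cite{Rahi10} by $\mu\le\varepsilon$.

At a single frequency, Eq.~(\ref{eqMuEps}) cannot be weakened without
reference to the geometry. For every homogeneous isotropic medium with
$\mu>\varepsilon$, both $\Tr\tens{G}^{(1)}$ and its Laplacian are
positive at the center of a sufficiently large spherical cavity
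(Appendix~\ref{appB}).

At finite temperature, the integral in Eq.~(\ref{eqU}) becomes a
Matsubara sum with positive weights, whose static term is the limit
$u\to0$ of the integrand. Since the inequalities hold at each
frequency, the criterion (\ref{eqCrit}) and Eq.~(\ref{eqEarn}) carry
over as long as the atom remains in its ground state.

\subsection{Examples}
\label{sec4.4}

Let us first consider the material model of Ref.~\cite{Buhmann05},
\begin{equation}
\label{eqDL}
\che(iu)=\frac{\omega_\mathrm{Pe}^2}
 {\omega_\mathrm{Te}^2+\gamma_\mathrm{e}u+u^2}\,,\qquad
\chm(iu)=\frac{\omega_\mathrm{Pm}^2}
 {\omega_\mathrm{Tm}^2+\gamma_\mathrm{m}u+u^2}\,.
\end{equation}
Comparing the denominators term by term, we see that
$\chm\le\zeta_0^2\che$ at all frequencies, where
\begin{equation}
\zeta_0^2=\frac{\omega_\mathrm{Pm}^2}{\omega_\mathrm{Pe}^2}\,
 \max\Bigl\{1,\frac{\gamma_\mathrm{e}}{\gamma_\mathrm{m}},
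 \frac{\omega_\mathrm{Te}^2}{\omega_\mathrm{Tm}^2}\Bigr\}.
\end{equation}
Materials with $\zeta_0\le1$ produce neither walls nor wells, however
they are shaped or combined. For $\zeta_0>1$, Eq.~(\ref{eqHeight})
gives
\begin{equation}
\label{eqC}
U(\rA)\le\frac{\hbar c\,\alpha(0)}{4\pi^2\varepsilon_0R^4}\,
 I(\zeta_0),\qquad
I(\zeta)=\int_0^\infty\dd x\,x^3B(x,\zeta),
\end{equation}
with $I(\zeta)\simeq\frac14x_\zeta e^{-2x_\zeta}$ for $\zeta\to1$
(Appendix~\ref{appB}). A small excess of the magnetic response thus
permits at most an exponentially low wall.

The magnetic response of natural materials is confined to low
frequencies \cite{Iannuzzi03}. Suppose accordingly that $\chm\le\che$
for $u>u_0$, while $\chm\le\zeta_0^2\che$ with $\zeta_0>1$ for
$u\le u_0$. Then Eq.~(\ref{eqHeight}) implies
\begin{equation}
U(\rA)\le\frac{\hbar\,\alpha(0)\,u_0^4}{16\pi^2\varepsilon_0c^3}\,
 B(0,\zeta_0)
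\end{equation}
for every shape and every distance. Furthermore, since $y(x)>1/x$,
Eq.~(\ref{eqCrit}) shows that $U(\rA)\le0$ whenever all matter with
$\chm>\che$ lies within a distance $c/(\zeta_0u_0)$ of the atom.

Finally, consider a planar, cylindrical, or spherical multilayer
system obeying Eq.~(\ref{eqMuEps}), with any number of layers. Let $s$
be the outward normal coordinate (the radius in the curved cases), and
let $m=0,1,2$, respectively. Equation (\ref{eqEarn}) reads
$(s^mU')'\le0$. If $U'$ were negative at some point outside the
system, it would remain negative at all larger $s$, and
$U(\infty)=0$ would imply $U>0$ at that point. This contradicts
Eq.~(\ref{eqEarn}), so the force is nowhere repulsive outside the
system. In an empty layer of a planar stack, $U$ is concave. The
cavity well found in Ref.~\cite{Buhmann05} hence requires
$\mu>\varepsilon$ in some layer and at some frequency, regardless of
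how the mirrors are stratified.


\section{Summary and Conclusions}
\label{sec5}

We have analyzed the formation of CP potential walls and wells for an
isotropic ground-state atom near magnetodielectric bodies of arbitrary
shape. A weighted Poynting theorem expresses the difference between
the response of any such arrangement and that of a spherical cavity as
an integral of definite sign. It determines the largest possible
contribution of each imaginary frequency to the potential,
Eq.~(\ref{eqBound}), and thereby bounds the height of a wall. Walls
are excluded by the condition (\ref{eqCrit}), whose constant is
optimal. If $\mu\le\varepsilon$, the potential is both nonpositive and
superharmonic. Stratification and shaping can thus change the
threshold for a wall or a well, but they cannot replace a range of
imaginary frequencies in which the permeability exceeds the
permittivity.

The isotropy of the atom enters essentially, through the sum over the
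sources, and the results do not cover anisotropic molecules or
extended objects. For general shapes they also leave room for locally
repulsive forces in regions where $U<0$. Lastly, we have not
determined the smallest \emph{frequency-independent} ratio $\chm/\che$
for which some geometry produces a wall. It lies between unity, by
Sec.~\ref{sec4.2}, and the thin-plate value $7/3$ that follows from
Ref.~\cite{Buhmann05}.


\appendix

\section{Positivity of the vacuum term}
\label{appA}

Let $w=x^2(Z^2-1)$. For $x<x_\zeta$, Eq.~(\ref{eqZ}) gives
\begin{equation}
w'=\frac{2w}{x}+2Z(w-\nu),\qquad w(x_\zeta)=\nu .
\end{equation}
At $w=\nu$ we have $w'>0$. At $w=l^2$ we have $xZ=\sqrt{x^2+l^2}$, so
that $w'=(2l/x)(l-xZ)<0$. When the equation is integrated towards
smaller $x$, the solution therefore stays in $l^2\le w\le\nu$ and
exists down to $x\to0$. In this range $Z'=(w-\nu)/x^2\le0$, whence
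$Z\ge\zeta$. Let us define
\begin{equation}
\beta=\frac{\theta'}{2}=-\frac{Z'}{Z^2-1}\,,\qquad
\tau=\frac{\sinh(\theta/2)}{x}=\frac{1}{\sqrt{w}}\,.
\end{equation}
For $x<x_\zeta$ we find $\beta=\nu/w-1$, while for $x>x_\zeta$ we have
$\beta=0$ and $w\ge\nu$. In both cases
\begin{equation}
\label{eqBT}
0\le\beta\le\frac1l\,,\qquad \nu\tau^2\le1+\beta .
\end{equation}
In addition, $0<\theta\le\ln[(\zeta+1)/(\zeta-1)]$ and
$\theta\le2x/l$. Hence $\Lambda$ is bounded and continuous, also at
the origin.

By rotational covariance it suffices to evaluate $W_\mathrm{vac}$ at
$\vec{n}=\vec{e}_3$, where $\Lambda=e^{-\theta L_3}$ and
\begin{equation}
\partial_1\Lambda=-\frac{i}{x}[L_2,\Lambda],\qquad
\partial_2\Lambda=\frac{i}{x}[L_1,\Lambda],\qquad
\partial_3\Lambda=-\theta'L_3\Lambda .
\end{equation}
Using $e^{sL_3}L_1e^{-sL_3}=L_1\cosh s+iL_2\sinh s$ and
$e^{sL_3}L_2e^{-sL_3}=L_2\cosh s-iL_1\sinh s$, we find that
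$\Lambda^{-1/2}(\partial_k\Lambda)\Lambda^{-1/2}$ equals $-2\tau L_k$
for $k=1,2$ and $-2\beta L_3$ for $k=3$. The gradient of $\Lambda$ is
thus bounded, and
\begin{equation}
W_\mathrm{vac}[F]=(\Lambda^{1/2}F)^\dagger Q\,(\Lambda^{1/2}F),\qquad
Q=1-\beta L_3\Sigma_3-\tau(L_1\Sigma_1+L_2\Sigma_2).
\end{equation}

The matrix $Q$ commutes with $L_3+\Sigma_3$, whose eigenvalues we call
$M$. A rotation through $\pi$ about the first axis leaves $Q$
invariant and reverses $M$, so we need only consider $M\ge0$. The
block $M=l+1$ is the number $1-l\beta\ge0$. For $0\le M\le l$, we use
the eigenstates $|M+1,-1\rangle$, $|M,0\rangle$, $|M-1,1\rangle$ of
$(L_3,\Sigma_3)$, in which the block reads
\begin{equation}
\begin{pmatrix}
b+\beta M&-\tau q_+&0\\
-\tau q_+&1&-\tau q_-\\
0&-\tau q_-&b-\beta M
\end{pmatrix},\qquad
b=1+\beta,\quad q_\pm^2=\frac{\nu-M^2\mp M}{2}\,.
\end{equation}
For $M=l$ the first state is absent; since $q_+=0$ in that case,
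including it does no harm. The outer diagonal elements are positive,
because $b-\beta M\ge1-(l-1)\beta>0$. The block is therefore positive
semidefinite if the Schur complement
\begin{equation}
1-\frac{\tau^2q_+^2}{b+\beta M}-\frac{\tau^2q_-^2}{b-\beta M}
 =1-\tau^2\,\frac{\nu b-M^2}{b^2-\beta^2M^2}
\end{equation}
is nonnegative. As $\nu b>M^2$ and $\tau^2\le b/\nu$, this expression
is at least
\begin{equation}
\frac{M^2(b-\nu\beta^2)}{\nu(b^2-\beta^2M^2)}
 =\frac{M^2(1-l\beta)[1+(l+1)\beta]}{\nu(b^2-\beta^2M^2)}\ge0 ,
\end{equation}
where Eq.~(\ref{eqBT}) has been used. This proves Eq.~(\ref{eqVac}).


\section{Sharpness and limiting cases}
\label{appB}

Consider a cavity of radius $x_1$ in a homogeneous isotropic medium of
refractive index $\bar n=\sqrt{\varepsilon\mu}$ (cf.\
Ref.~\cite{Ho03}). In the medium, the field of $\vec{j}_a$ is
proportional to $(\vec{E}_a[f]/\varepsilon,\vec{H}_a[f])$ with
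$f(x)=k_l(\bar nx)$. Continuity of the tangential fields gives
\begin{equation}
\label{eqCav}
T_l=N_lA_l(x_1,Z_\mathrm{s}),\qquad
Z_\mathrm{s}=-\frac{f'(x_1)}{\varepsilon f(x_1)}
 =\sqrt{\mu/\varepsilon}\;y_l(\bar nx_1).
\end{equation}
Note that $y_l\to1$ for large argument. For $\chm=\zeta^2\che$ and
$\che\to\infty$ we thus have $Z_\mathrm{s}\to\zeta$, and the choice
$x_1=\max\{x_0,x_\zeta\}$ shows that Eq.~(\ref{eqBound}) is sharp. If
instead a medium with $\mu>\varepsilon$ is kept fixed and $x_1$ is
large, then $Z_\mathrm{s}>y_l(x_1)$, and the opposite inequality holds
for the dual medium. Hence $T_1>0$, $T_2>0$, and $\tilde T_1<0$, and
Eqs.~(\ref{eqLap}) and (\ref{eqD}) give the statement made in
Sec.~\ref{sec4.3}.

For a shell $x_1<x<x_2$ in vacuum, the radial function in the medium
is $f=k_1(\bar nx)-\tilde A\,p_1(\bar nx)$. The impedance at the outer
surface is positive, so Eq.~(\ref{eqAb}) gives
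$\tilde A=O(e^{-2\bar nx_2})$. Consequently $Z_\mathrm{s}$ has the same
limit for $\bar n\to\infty$ as in Eq.~(\ref{eqCav}). In both geometries
$Z_\mathrm{s}>0$, by the ordinary Poynting theorem. Equation
(\ref{eqAb}) then bounds $x_1^3|T_1|$ by a material-independent
function which is finite at $x_1=0$ and decays exponentially. All
limits below may hence be taken under the integral in Eq.~(\ref{eqU}).

To approach the integrated bound (\ref{eqHeight}), we take a cavity of
radius $R$ in the medium (\ref{eqDL}), with
$\omega_\mathrm{Pe}=\omega_\mathrm{Pm}$,
$\omega_\mathrm{Te}^2=2c^2/R^2$, and
$\gamma_\mathrm{e}=\gamma_\mathrm{m}=\omega_\mathrm{Tm}>0$. Then
$\chm/\che\le\zeta^2(u)=1+2c^2/(uR)^2$, and $x_\zeta=uR/c$ at every
frequency. If first $\omega_\mathrm{Pe}\to\infty$ and then
$\omega_\mathrm{Tm}\to0$, we have $Z_\mathrm{s}\to\zeta(u)$, and the
potential at the center tends to the right-hand side of
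Eq.~(\ref{eqHeight}).

To show that Eq.~(\ref{eqCrit}) is optimal, let $\lambda>1$ and fill
the shell $R\le|\vec{r}-\rA|\le\lambda R$ with the medium
\begin{equation}
\che=\chi_0\,\frac{1+s}{1+s+s^2}\,,\qquad
\chm=\chi_0\lambda^2\Bigl(\frac{1}{1+s}
 +\frac{1}{s^2+\eta s+\eta^2}\Bigr),\qquad s=\frac{uR}{c}\,,
\end{equation}
where $\chi_0,\eta>0$. As functions of $\omega=iu$, both
susceptibilities are analytic in the upper half plane and vanish at
infinity. Their imaginary parts are positive for real $\omega>0$, that
of $\che$ being proportional to $\omega^3/|1+s+s^2|^2$. The medium is
thus causal and passive. We have $\che=\chi_0/[sy(s)]$ and
$\chm\le\chi_0\lambda^2y(s)/s$, with equality in the limit $\eta\to0$.
Since $xy(x)=x+1/(1+x)$ is increasing, $y(s)\le\lambda y(x)$ for
$s\le x\le\lambda s$. Therefore $\chm\le\lambda^4y^2(x)\che$ throughout
the shell and at all frequencies. Letting first $\chi_0\to\infty$ and
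then $\eta\to0$, we obtain
\begin{equation}
U(\rA)\to\frac{\hbar}{4\pi^2\varepsilon_0c^3}\int_0^\infty\dd u\,
 u^3\alpha(iu)\,A_1[s,\lambda y(s)]>0 .
\end{equation}
The potential is hence positive for suitable finite $\chi_0$ and
$\eta$, while $\lambda^4$ may be arbitrarily close to unity.

The limiting forms (\ref{eqAsy}) follow from
$A_1=k_1(\zeta-y)/(\zeta p_1+p_1')$. For $\zeta\to\infty$ we use
$x_\zeta\simeq\sqrt2/\zeta$, $k_1\simeq1/x$, $y\simeq1/x$, and
$p_1\simeq x^2/3$. For $\zeta\to1$ we use $k_1\simeq e^{-x}$,
$\zeta p_1+p_1'\simeq e^{x}$, and $\zeta-y(x_\zeta)\simeq x_\zeta^{-3}$.
In the latter limit, the range $x<x_\zeta$ contributes
$x_\zeta^4B(0,\zeta)/4$ to $I(\zeta)$. For $x>x_\zeta$, the convexity
of $y$ gives $\zeta-y(x)=O[(1+x-x_\zeta)/x_\zeta^3]$, so this range
contributes only $O(e^{-2x_\zeta})$. This yields the asymptotic form
stated below Eq.~(\ref{eqC}).


\end{document}
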